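\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\VC}{\mathcal{VC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The isomorphism conjecture for wreath products]
{The isomorphism conjecture for wreath products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roushon's theorem on the Fibered Isomorphism
Conjecture, in $L$-theory and in pseudoisotopy theory, for wreath
products of abelian groups, free metabelian groups and (torsion
abelian)-by-cyclic groups, together with the reduction of the virtually
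solvable case to closely crystallographic groups. The main point is that
$A\wr\Z$ is a direct limit of groups which virtually embed in powers of
$A*\Z$. Since $A$ need not be abelian, we also find that the conjecture
with finite wreath products is inherited by all restricted wreath products.
\end{abstract}

\keywords{fibered isomorphism conjecture, wreath product, solvable group,
$L$-theory, pseudoisotopy}
\subjclass[2020]{Primary: 19G24, 19J25. Secondary: 20E22, 55N91.}
\maketitle

\section{Introduction and statements of results}

In high dimensions, the obstructions to deforming a homotopy equivalence
of manifolds to a homeomorphism involve the lower $K$-groups and the
surgery groups of the fundamental group. The Isomorphism Conjecture of
Farrell and Jones \cite{FJ} describes these in terms of virtually cyclic
subgroups. Its fibered form passes to subgroups, to direct limits and to
certain extensions. It can therefore often be carried from one class of
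groups to another by group theory alone.

This article gives a short argument of that kind for the main theorem of
Roushon's paper, [\cite{R}, Theorem 1.1], which builds on work of Farrell
and Linnell \cite{FL}. The only case of the conjecture taken as known is
that of a free group wreath a finite group. The earlier proofs need this
case too.

As in \cite{R}, all groups are countable and discrete. We write $A\wr B$
for the restricted wreath product $(\bigoplus_{b\in B}A_b)\rtimes B$,
where the $A_b$ are copies of $A$ and $c\in B$ carries $A_b$ to $A_{cb}$.
A group $G$ satisfies the FICwF$^L$ (respectively the FICwF$^P$) if, for
every finite group $F$, the group $G\wr F$ satisfies the Fibered
Isomorphism Conjecture in $L^{\langle-\infty\rangle}$-theory (respectively
in stable topological pseudoisotopy theory).

\begin{defn}
A {\it closely crystallographic} group is a finitely generated semidirect
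product $A\rtimes C$ in which $C$ is infinite cyclic, $A$ is torsion free
abelian and the $\Q[C]$-module $A\otimes\Q$ is irreducible.
\end{defn}

This is [\cite{R}, Definition 1.1], with the tensor product written out as
in \cite{FL}. The theorem to be proved reads as follows.

\begin{thm}[Roushon]\label{main}
Let $X$ be $L$ or $P$.

A. The {\rm FICwF}$^X$ holds for every group having a finite index
subgroup of one of these types.

a. A wreath product $A\wr B$ of two abelian groups.

b. A free metabelian group.

c. A semidirect product $A\rtimes\Z$ with $A$ a torsion abelian group.

B. Suppose that every closely crystallographic group satisfies the
{\rm FICwF}$^X$. Then so does every virtually solvable group.
\end{thm}

Our proof of $A(a)$ makes no use of commutativity, and gives the following
stronger statement, which we have not seen in the literature.

\begin{thm}\label{wreath}
Let $X$ be $L$ or $P$. If two groups $A$ and $B$ satisfy the
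{\rm FICwF}$^X$, then so does $A\wr B$.
\end{thm}

\begin{rem}\label{old}
The hard case of Theorem \ref{main} is $A\wr\Z$ with $A$ free abelian,
which goes back to [\cite{FL}, Lemma 4.3]. There $A\wr\Z$ is approximated
by imposing the relations $[A_i,A_j]=1$ only for $|i-j|\le n$. The
resulting HNN extension is mapped onto a virtually abelian group. The
preimages of cyclic subgroups are then analysed as graphs of groups, and
shown to embed locally in free products of groups of the form
$(\text{free})\times\Z$. A second homomorphism and a second action on a
tree deal with these free products. Both \cite{R} and Wegner
[\cite{W}, Lemma 3.5] refer to \cite{FL} for this analysis.

We keep the idea, due in this context to Farrell and Linnell, of imposing
only some of the relations. What is new is the choice: we impose
$[A_i,A_j]=1$ when $i\not\equiv j\pmod n$. A subgroup of index $n$ in the
resulting group is then visibly a subgroup of $(A*\Z)^n$. This observation,
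Lemma \ref{key}, replaces the whole analysis. In addition, the separate
inductions on exponent, rank and dimension in \cite{FL} and \cite{R} are
replaced by one prime filtration, a standard device in the study of
metabelian groups.
\end{rem}

\begin{rem}
The conjecture is now known for all virtually solvable groups. This is due
to Wegner \cite{W} in $K$- and $L$-theory, and to Farrell and Wu \cite{FW}
and Kasprowski, Ullmann, Wegner and Winges \cite{KUWW} in $A$-theory; see
\cite{ELPUW} for the passage to pseudoisotopy. These results do not shorten
the proof of Theorem \ref{main}, because they start from a form of its
part $B$, namely [\cite{W}, Proposition 3.3]. We do not use them, and we
reprove that proposition in Theorem \ref{general}.

Another way to avoid the analysis in Remark \ref{old} would be to construct
CAT(0) structures for the HNN extensions and to quote the conjecture for
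general CAT(0) groups (\cite{BL1}, \cite{ELPUW}). That needs a stronger
input than ours, and does not give the version for arbitrary equivariant
homology theories, [\cite{R}, Theorem 3.1], which we also recover.
\end{rem}

\section{The Isomorphism Conjecture and some basic results}

Fix an equivariant homology theory $\mathcal H^?_*$ as in \cite{BL}. For
a family $\mathcal C$ of subgroups of a group $K$, let $E_{\mathcal C}(K)$
be its classifying space. Given a homomorphism $\phi:K\to G$, let
$\phi^*\VC$ be the family of subgroups of $K$ with virtually cyclic image.
The group $G$ satisfies the {\it Fibered Isomorphism Conjecture} (FIC) if
$$\mathcal H^K_n(E_{\phi^*\VC}(K))\to\mathcal H^K_n(pt)$$
is bijective for all such $\phi$ and all $n\in\Z$. It satisfies the FICwF
if $G\wr F$ satisfies the FIC for all finite groups $F$. We denote by $\cW$
the class of groups satisfying the FICwF.

\begin{defn}
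The theory has property $\cL$ if the FIC passes to direct limits of groups,
where the structure maps need not be injective. It has property $\cF$ if
the free group $\Z*\Z$ lies in $\cW$.
\end{defn}

The next two lemmas contain everything about the conjecture that is quoted
in the proofs of the Theorems. The first holds in every theory.

\begin{lemma}\label{formal}
{\rm ([\cite{BL}, Lemmas 1.2 and 2.5]; for the original formulation,
[\cite{FJ}, Theorem A.8 and Proposition 2.2])}

(1). The FIC passes to subgroups.

(2). Let $p:G\to Q$ be a surjective homomorphism. If the FIC holds for $Q$
and for $p^{-1}(V)$ for every virtually cyclic $V\le Q$, then it holds
for $G$.
\end{lemma}

\begin{lemma}\label{input}
Pseudoisotopy theory and $L^{\langle-\infty\rangle}$-theory have the
properties $\cL$ and $\cF$.
\end{lemma}

\begin{proof}
For both theories $\cL$ is [\cite{FL}, Theorem 7.1].

In pseudoisotopy theory the FIC holds for $\Phi^n\rtimes S_n$, where $\Phi$
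is a finitely generated free group and the symmetric group permutes the
factors ([\cite{FL}, Lemma 2.4], after [\cite{FR}, Fact 3.1]). For $n=|F|$
this group contains $\Phi\wr F$, which gives $\cF$.

In $L$-theory the conjecture with coefficients holds for groups acting
properly, cocompactly and isometrically on a finite dimensional CAT(0)
space ([\cite{BL1}, Theorem B]), and it implies the FIC
([\cite{BR}, Sections 4 and 5]). We need this only for $(\Z*\Z)\wr F$
acting on a product of $|F|$ trees.
\end{proof}

The following consequences are standard; compare [\cite{R}, Section 2] and
[\cite{W}, Section 2.3]. We include their proofs to keep the argument
self-contained. A group {\it virtually embeds} in $G$ if one of its finite
index subgroups embeds in $G$.

\begin{lemma}\label{closure}
Assume $\cL$ and $\cF$.

(1). $\cW$ is closed under subgroups and direct limits.

(2). If $G\in\cW$ and $H$ virtually embeds in $G^n$ for some $n\ge1$, then
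$H\in\cW$. In particular $\cW$ is closed under finite index overgroups.

(3). $\cW$ contains the virtually free and the virtually abelian groups.

(4). $\cW$ is closed under finite direct products.

(5). Let $p:G\to Q$ be a surjective homomorphism. If $Q\in\cW$ and
$p^{-1}(C)\in\cW$ for every finite or infinite cyclic $C\le Q$, then
$G\in\cW$.
\end{lemma}

\begin{proof}
Let $F$ be a finite group.

(1). The functor $G\mapsto G\wr F$ preserves inclusions and direct limits.

(2). The group $H\wr F$ also virtually embeds in a power of $G$, so it is
enough to prove the FIC for $H$. Choose a normal subgroup $N$ of $H$ which
embeds in $G^n$ and has finite quotient $E$. Any extension with kernel $N$
and finite quotient $E$ embeds in $N\wr E$ ([\cite{DM}, Theorem 2.6A]). Thus
$$H\le N\wr E\le G^n\wr E\le G\wr(\Z/n\times E),$$
and $(1)$ of Lemma \ref{formal} applies.

(3). Countable free groups embed in $\Z*\Z$. Finitely generated abelian
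groups virtually embed in powers of $\Z*\Z$, and every abelian group is a
direct limit of finitely generated ones. Now use $\cF$, (1) and (2).

(4). Let $G_1$ and $G_2$ satisfy the FIC. Applying $(2)$ of Lemma
\ref{formal} to the two projections in turn reduces the FIC for
$G_1\times G_2$ to the FIC for products of two virtually cyclic groups.
These are covered by (3). Hence the FIC passes to products. So does the
FICwF, since $(G_1\times G_2)\wr F\le(G_1\wr F)\times(G_2\wr F)$.

(5). Consider the induced map $G\wr F\to Q\wr F$. A virtually cyclic
subgroup $V$ of $Q\wr F$ has a finite index subgroup generated by one
element $(q_f)_{f\in F}$ of $Q^F$. So the preimage of $V$ virtually embeds
in $\prod_{f\in F}p^{-1}(\langle q_f\rangle)$, and lies in $\cW$ by (4) and
(2). By $(2)$ of Lemma \ref{formal}, the FIC holds for $G\wr F$.
\end{proof}

\section{Proofs of the Theorems}

Following \cite{R}, we first prove a statement for an arbitrary equivariant
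homology theory. For a nonzero algebraic number $w$ put
$G_w=\Z[w,w^{-1}]\rtimes\langle t\rangle$, where $t$ has infinite order and
acts as multiplication by $w$.

\begin{thm}\label{general}
Assume $\cL$ and $\cF$.

1. If $A,B\in\cW$ then $A\wr B\in\cW$.

2. Free metabelian groups lie in $\cW$.

3. Every semidirect product $A\rtimes\Z$ with $A$ torsion abelian lies in
$\cW$.

4. If all the groups $G_w$ lie in $\cW$, then so do all virtually solvable
groups.
\end{thm}

\begin{rem}
In [\cite{R}, Theorem 3.1] three properties are assumed. One is $\cL$.
Another, ${}_{wt}\mathcal T_{\VC}$, is the FICwF for fundamental groups of
graphs of virtually cyclic groups with trivial edge groups, and it contains
$\cF$. The third, $\mathcal P_{\VC}$, is not assumed here.
\end{rem}

The proof rests on two lemmas of pure algebra. The first is the key step.

\begin{lemma}\label{key}
Let $A$ be any group. Then $A\wr\Z$ is the direct limit of a sequence
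$\Gamma_1\to\Gamma_2\to\Gamma_4\to\Gamma_8\to\cdots$ in which $\Gamma_n$
virtually embeds in $(A*\Z)^n$.
\end{lemma}

\begin{proof}
Let $A_i$, $i\in\Z$, be copies of $A$. Let $K_n$ be the quotient of their
free product by the relations
$$[A_i,A_j]=1\qquad\text{for } i\not\equiv j\pmod n.$$
The shift $t:A_i\to A_{i+1}$ preserves this set of relations, so we can form
$\Gamma_n=K_n\rtimes\langle t\rangle$ with $\langle t\rangle$ infinite
cyclic. As $n$ runs through the powers of $2$ the set of relations grows.
For $i\ne j$ it contains $[A_i,A_j]=1$ as soon as $n>|i-j|$. The direct
limit is therefore $(\bigoplus_iA_i)\rtimes\langle t\rangle=A\wr\Z$.

For $n=1$ there are no relations. Eliminating $A_i=t^iA_0t^{-i}$ for
$i\ne0$ gives $\Gamma_1=A_0*\langle t\rangle\simeq A*\Z$.

For general $n$ the presentation says that $K_n$ is the direct product,
over $r=0,\ldots,n-1$, of the free products of the groups $A_{r+nk}$,
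$k\in\Z$. Identify the $r$-th factor with $K_1$ by $A_{r+nk}\to A_k$. Then
$K_n=(K_1)^n$, and $t^n$ acts on every factor as $t$ acts on $K_1$. Hence
$$(x_0,\ldots,x_{n-1})\,t^{nm}\longmapsto(x_0t^m,\ldots,x_{n-1}t^m)$$
is an injective homomorphism from the index $n$ subgroup
$K_n\rtimes\langle t^n\rangle$ of $\Gamma_n$ to $(\Gamma_1)^n$.
\end{proof}

Together with $(1)$ and $(2)$ of Lemma \ref{closure}, this already proves
the FICwF for $\Z\wr\Z$.

Let $\Lambda=\Z[t,t^{-1}]$, and for a $\Lambda$-module $M$ put
$G(M)=M\rtimes\langle t\rangle$. Every semidirect product of an abelian
group by $\Z$ has this form.

\begin{lemma}\label{filtration}
A finitely generated $\Lambda$-module has a finite filtration by submodules
in which each successive quotient $R$ is of one of the following types.

(i). $G(R)\simeq D\wr\Z$ with $D$ cyclic.

(ii). $R$ is finite.

(iii). $R$ is nonzero and torsion free as an abelian group, and
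$G(R)\simeq G_w$ for some $w$.
\end{lemma}

\begin{proof}
A finitely generated module over the Noetherian ring $\Lambda$ has a finite
filtration with quotients $R=\Lambda/\mathfrak p$, where $\mathfrak p$ is
prime ([\cite{Ma}, Theorem 6.4]). Such an $R$ is a domain $D[w,w^{-1}]$,
where $w$ is the image of $t$ and the prime ring $D$ is $\Z$ or $\Z/p$. If
$w$ is transcendental over $D$, then the $w^i$, $i\in\Z$, form a $D$-basis
of $R$, which gives (i). If $w$ is algebraic, we get (ii) for $D=\Z/p$ and
(iii) for $D=\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
In this proof the numbers (1)--(5) refer to Lemma \ref{closure}.

{\bf Proof of 1.} We first check that $A*\Z\in\cW$, a special case of the
known result for free products (compare [\cite{W}, Section 2.3]). Write
$\Phi(S)$ for the free group on a set $S$. If a group $C$ acts freely on
$S$, then eliminating all but one generator from each orbit gives
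$$\Phi(S)\rtimes C\simeq C*\Phi(C\backslash S).$$
In particular $A*\Z\simeq\Phi(A)\rtimes A$. Under the projection to $A$, the
preimage of a cyclic subgroup $C$ is $\Phi(A)\rtimes C$. This group is
virtually free if $C$ is finite, and by the display it is free if $C$ is
infinite. So $A*\Z\in\cW$ by (3) and (5).

By Lemma \ref{key}, (2) and (1), it follows that $A\wr\Z\in\cW$ for every
$A\in\cW$.

Now project $A\wr B$ onto $B$. The preimage of a cyclic subgroup $C$ is
$A'\wr C$, where $A'=\bigoplus_{C\backslash B}A$. By (4) and (1) we have
$A'\in\cW$. Hence $A'\wr C\in\cW$, by the previous paragraph if $C$ is
infinite and by (2) if $C$ is finite. So (5) applies.

{\bf Proof of 2.} If $N$ is a normal subgroup of a free group $\Phi$, then
$\Phi/[N,N]$ embeds in $(\Phi/[\Phi,\Phi])\wr(\Phi/N)$, by the theorem of
Magnus \cite{Mg}. As in \cite{R}, take $N=[\Phi,\Phi]$. Then use part 1,
(3) and (1).

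{\bf Proof of 3 and 4.} Let $N\subset M$ be $\Lambda$-modules. We claim that
\begin{equation}\label{ext}
G(N),\ G(M/N)\in\cW\quad\Longrightarrow\quad G(M)\in\cW.
\end{equation}
Under $G(M)\to G(M/N)$, the preimage of a cyclic subgroup is
$N\langle g\rangle$ for some $g=mt^k$ with $m\in M$. If $k=0$ this group is
abelian. If $k\ne0$, then $\langle g\rangle$ is infinite cyclic and meets
$N$ trivially, and $g$ acts on $N$ as $t^k$. In that case the preimage is
isomorphic to the subgroup $N\rtimes\langle t^k\rangle$ of $G(N)$. Thus
\eqref{ext} follows from (3), (1) and (5).

Suppose now that $M$ is a torsion group, or that all $G_w$ lie in $\cW$. We
show that $G(M)\in\cW$. By (1) we may assume that $M$ is a finitely
generated module. By \eqref{ext} it is then enough to treat the quotients
$R$ in Lemma \ref{filtration}. Type (i) is covered by part 1, and type (ii)
by (3). Type (iii) does not occur if $M$ is torsion, and otherwise it is
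covered by the hypothesis. In particular this proves 3.

For 4, by (2) it suffices to treat a nontrivial solvable group $G$. Let $M$
be the last nontrivial term of its derived series. By induction on the
derived length, $G/M\in\cW$. The preimage in $G$ of a finite cyclic subgroup
of $G/M$ is virtually abelian. The preimage of an infinite cyclic subgroup
is a semidirect product $M\rtimes\Z$, which lies in $\cW$ as just shown.
Hence $G\in\cW$ by (5).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{wreath}]
By Lemma \ref{input}, Theorem \ref{general} applies to both theories. Its
part 1 is Theorem \ref{wreath}. Since $\cW$ contains the abelian groups and
is closed under finite index overgroups, parts 1, 2 and 3 give $A$ of
Theorem \ref{main}.

For $B$ it remains to see that $G_w$ is closely crystallographic. It is
generated by $t$ and $1\in\Z[w,w^{-1}]$, and $\Z[w,w^{-1}]$ is torsion free.
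The $\Q[t,t^{-1}]$-submodules of $\Z[w,w^{-1}]\otimes\Q=\Q(w)$ are the
ideals of this field, so the module is irreducible.
\end{proof}

\section{Some consequences}

The proof of Theorem \ref{general} used only $\cL$, $\cF$ and Lemma
\ref{formal}. These also hold for the $K$- and $L$-theoretic conjectures
with coefficients in additive categories (see [\cite{W}, Section 2.3]).
So Theorem \ref{general} and the next corollary are valid in that setting
as well.

\begin{cor}\label{perm}
Assume $\cL$ and $\cF$. Let $A,B\in\cW$ and let $S$ be a countable $B$-set.
Then the permutational wreath product $A\wr_SB=(\bigoplus_SA)\rtimes B$ lies
in $\cW$.
\end{cor}

\begin{cor}\label{wh}
Let $A$ and $B$ be torsion free groups satisfying the {\rm FICwF}$^P$, and
let $G=A\wr B$. Then $Wh(G)$, $\tilde K_0(\Z G)$ and $K_{-i}(\Z G)$,
$i\ge1$, are all zero.
\end{cor}

\begin{proof}[Proof of Corollary \ref{perm}]
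By $(5)$ of Lemma \ref{closure} we may assume that $B$ is cyclic, and by
$(1)$ that $S$ consists of finitely many orbits $S_1,\ldots,S_k$, with
$k\ge1$. Then $A\wr_SB$ embeds in the product of the groups $A\wr_{S_j}B$.
If $S_j$ is infinite, the $j$-th factor is $A\wr\Z$. If $S_j$ is finite, that
factor virtually embeds in $A^{|S_j|}\times B$. Theorem \ref{general} and
Lemma \ref{closure} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wh}]
The group $G$ is torsion free, and by Theorem \ref{wreath} it satisfies the
FIC in pseudoisotopy theory. The stated vanishing holds for every such
group; see [\cite{FJ}, 1.6.5] and [\cite{FR}, Theorem D].
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A. Bartels and W. L\"uck, Isomorphism conjecture for homotopy
$K$-theory and groups acting on trees, {\it J. Pure Appl. Algebra} 205
(2006), 660--696.

\bibitem{BL1} A. Bartels and W. L\"uck, The Borel Conjecture for hyperbolic
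and CAT(0)-groups, {\it Ann. of Math.} 175 (2012), 631--689.

\bibitem{BR} A. Bartels and H. Reich, Coefficients for the Farrell-Jones
Conjecture, {\it Adv. Math.} 209 (2007), 337--362.

\bibitem{DM} J. D. Dixon and B. Mortimer, {\it Permutation groups},
Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{ELPUW} N.-E. Enkelmann, W. L\"uck, M. Pieper, M. Ullmann and
C. Winges, On the Farrell-Jones Conjecture for Waldhausen's $A$-theory,
{\it Geom. Topol.} 22 (2018), 3321--3394.

\bibitem{FJ} F. T. Farrell and L. E. Jones, Isomorphism conjectures in
algebraic $K$-theory, {\it J. Amer. Math. Soc.} 6 (1993), 249--297.

\bibitem{FL} F. T. Farrell and P. A. Linnell, $K$-theory of solvable groups,
{\it Proc. London Math. Soc.} 87 (2003), 309--336.

\bibitem{FR} F. T. Farrell and S. K. Roushon, The Whitehead groups of braid
groups vanish, {\it Internat. Math. Res. Notices} (2000), no. 10, 515--526.

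\bibitem{FW} F. T. Farrell and X. Wu, The Isomorphism Conjecture for
solvable groups in Waldhausen's $A$-theory, arXiv:1611.00072.

\bibitem{KUWW} D. Kasprowski, M. Ullmann, C. Wegner and C. Winges, The
$A$-theoretic Farrell-Jones conjecture for virtually solvable groups,
{\it Bull. London Math. Soc.} 50 (2018), 219--228.

\bibitem{Mg} W. Magnus, On a theorem of Marshall Hall, {\it Ann. of Math.}
40 (1939), 764--768.

\bibitem{Ma} H. Matsumura, {\it Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem{R} S. K. Roushon, The isomorphism conjecture in $L$-theory: graphs
of groups, arXiv:0709.4592.

\bibitem{W} C. Wegner, The Farrell-Jones Conjecture for virtually solvable
groups, {\it J. Topol.} 8 (2015), 975--1016; arXiv:1308.2432.

\end{thebibliography}
\end{document}
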